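\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\begin{document}

\title[Topological rigidity of generic unfoldings]{The topological and analytic classifications coincide for generic unfoldings of resonant diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that a generic unfolding of a resonant $1$-dimensional local complex analytic diffeomorphism, of any codimension, is topologically rigid. An unfolding that is topologically conjugated to it is analytically conjugated to it or to its complex conjugate. Rigidity was previously known for the unperturbed map only.

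The proof has two parts. The resonant fixed points that accumulate at the bifurcation determine the asymptotic expansion of one horn map. The Stokes phenomenon in the parameter then recovers the whole unfolding from this expansion.

\section{Introduction}
An unfolding of a germ $f_0\in{\rm Diff}(\C,0)$ is a germ of biholomorphism of $(\C^2,0)$ of the form
\[ \varphi(x,y)=(x,f_x(y)). \]
We are concerned with the case where $f_0$ is {\it resonant}: its multiplier has finite order $q$ and $f_0^q\neq\Id$. For $q=1$ we call $\varphi$ {\it transversal} if $(\partial f/\partial x)(0,0)\neq0$. For $q>1$ we do so if the multiplier of the fixed point of $f_x$ has non-zero derivative at $x=0$. The codimension of $f_0$ is arbitrary. Our main result is the following.

\begin{teo}\label{teo:main}
Let $\varphi$ be a transversal unfolding of a generic resonant germ and let $\eta$ be any unfolding. Suppose that a germ of homeomorphism of $(\C^2,0)$ conjugates $\varphi$ and $\eta$. Then a germ of biholomorphism conjugates $\varphi$ and either $\eta$ or its complex conjugate.
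\end{teo}

Genericity is a condition on the Ecalle-Voronin invariants of $f_0$ alone (def.~\ref{def:gen}). The germs that fail it lie in a countable union of nowhere dense locally analytic sets (prop.~\ref{pro:gen}). The homeomorphism need not preserve the parameter, nor even the fibration $x=const$. Section \ref{sec:app} contains a version with several parameters.

For a single resonant germ the two classifications are far apart. The topological one is discrete \cite{Cam}, whereas the analytic one has functional moduli, the horn maps \cite{Eca,Vor,MR}. For unfoldings, analytic invariants were introduced by Glutsyuk \cite{Glu} on sectors of parameters where the fixed points are hyperbolic. The Fatou coordinates of Lavaurs \cite{Lav}, Shishikura \cite{Shi} and Oudkerk \cite{Oud} led to complete systems of invariants, due to Mardesic, Roussarie and Rousseau in codimension $1$ \cite{MRR} and to Rib\'on in general \cite{Rmod}. Rib\'on proved in \cite{Rms} that these invariants are multisummable in the parameter.

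Less is known about the topological classification. Rib\'on classified the families without small divisors \cite{Rmem}, a class that contains no transversal unfolding. He later proved that a fibered topological conjugacy is holomorphic or anti-holomorphic on the line $x=0$, provided that the fixed point splits and $f_0$ is not analytically trivial (see \cite{Rtop}, and \cite{Raif} for codimension $1$). The horn maps of $f_0$ are therefore topological invariants of $\varphi$, but this says nothing about their dependence on $x$. Theorem \ref{teo:main} shows that generically the entire unfolded modulus is a topological invariant. For instance, the topological class determines the multipliers of the hyperbolic fixed points, up to a holomorphic change of parameter and complex conjugation, although each of these points is structurally stable.

\subsection{From topology to one horn map}
The parameters where a fixed point is indifferent form finitely many curves. Along such a curve the return map at the fixed point is $e^{-2\pi iT}\theta$, up to exponentially small terms. Here $\theta$ is one of the unfolded horn maps and $T$ is real and tends to infinity. When $T$ is rational the fixed point is resonant, and $\varphi$ unfolds it transversally. Hence a topological conjugacy is conformal there and preserves the iterative residue. We show that the iterative residues of the germs $\zeta\theta$, where $\zeta$ runs over the roots of unity, generically determine the asymptotic expansion of $\theta$ up to a linear change of coordinate.

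\subsection{From one horn map to the unfolding}
The previous argument does not give the relative position of the different horn maps, and it identifies the parameters along one curve only. The missing information comes from an analytic rigidity statement, made precise in theorem \ref{teo:one}.

\begin{teo}\label{teo:intro2}
Consider transversal unfoldings of two formally conjugated resonant germs, one of which has only transcendental horn maps (def.~\ref{def:tr}). Match the parameters by means of the multiplier at a fixed point. If the unfoldings share the asymptotic expansion of a single horn map, then they are analytically conjugated.
\end{teo}

The summability theorem of \cite{Rms} turns the equality of expansions into an exact equality in every sector. A transcendental horn map then determines the Stokes phenomenon of the adjacent Fatou coordinates. This Stokes phenomenon contains a copy of the next horn map, so we can go round the flower.

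\subsection{Remarks}
Reading resonant invariants from horn maps is the ``parametric resurgence'' discussed in \cite{MRR,CR}. The comparison of two sectorial descriptions through a linearizing coordinate is the idea behind the compatibility condition of Christopher and Rousseau \cite{CR}. Lemma \ref{lem:conf} is a variant of Rib\'on's theorem \cite{Rtop}. We prove it because we do not assume that conjugacies are fibered.

We do not claim that the given homeomorphism is holomorphic. We do not treat non-transversal unfoldings, and we do not determine exactly which germs $f_0$ are exceptional. Theorem \ref{teo:intro2} applies to $f_0=y+y^2$, but we have not decided whether this germ is generic.

\section{Notations and definitions}
Let $f_0$ be resonant. After a linear change of coordinate we have $f_0^q(y)=y+y^{\nu+1}+O(y^{\nu+2})$. The petal $j\in\Z/2\nu\Z$ is the one bisected by $\arg y=(j+1)\pi/\nu$. It is attracting if $j$ is even. Let $\psi_j$ be a Fatou coordinate of $f_0^q$ in it. We have
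\[ \xi_j(z)=\psi_{j+1}\circ\psi_j^{-1}(z)=z+a_{j,0}+\sum_{l\geq1}a_{j,l}e^{\pm2\pi ilz}\qquad (\pm\im z\gg0), \]
where the sign is $+$ if $j$ is odd. In the coordinate $w=e^{\pm2\pi iz}$ the map $\xi_j-a_{j,0}$ induces a tangent to the identity germ $\theta_j$, which is well defined up to linear conjugacy. We call both $\xi_j$ and $\theta_j$ {\it horn maps}.

A germ is {\it integrable} if it preserves a non-zero germ of holomorphic vector field. Periodic germs are integrable. A resonant germ is integrable if and only if $\theta_j=\Id$ for all $j$.

\begin{defi}\label{def:tr}
A germ $\theta$ is transcendental if the equation $L_2\circ\theta=\theta'L_1$ has no solution $(L_1,L_2)\neq(0,0)$ in Laurent polynomials.
\end{defi}

The identity is not transcendental. A solution $L_1$ vanishes at every critical point of $\theta$ that lies in $\C^*$ and has its critical value in $\C^*$. So $\theta$ is transcendental if its analytic continuation has infinitely many such points, as happens for the horn maps of $y+y^2$ \cite{Shi}.

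Let $\theta(w)=w+\sum_{n\geq1}b_nw^{n+1}$ and let $\zeta$ be a root of unity of order $Q$. There is a unique series $h=w+\sum_{Q\nmid n}h_nw^{n+1}$ such that $h^{-1}\circ\zeta\theta\circ h$ has the form
\[ \zeta w\,(1+A_\zeta w^Q+B_\zeta w^{2Q}+\cdots), \]
where only powers of $w^Q$ occur in the parenthesis. The coefficients $A_\zeta$ and $B_\zeta$ are polynomials in the $b_n$. They are homogeneous of degrees $Q$ and $2Q$ if $b_n$ has weight $n$. When $A_\zeta\neq0$, the number $I_\zeta=B_\zeta/A_\zeta^2$ is a conjugacy invariant of $\zeta\theta$. It is an affine function of the iterative residue.

\begin{defi}
We say that $\theta$ is regular if
\begin{itemize}
\item[(i)] for every root of unity $\zeta$ we have $A_\zeta(\theta)\neq0$ and $\zeta\theta$ is not integrable;
\item[(ii)] the only sequences $(v_n)$ annihilated by all the differentials $dI_\zeta$ at $\theta$ are the multiples of $(nb_n)$.
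\end{itemize}
\end{defi}

\begin{defi}\label{def:gen}
A resonant germ is generic if all its horn maps are transcendental and satisfy $b_1\neq0$, and there is an odd $j$ such that $\theta_j$ is regular and every $\theta_n$ with $n$ odd and $I_1(\theta_n)=I_1(\theta_j)$ is linearly conjugated to $\theta_j$.
\end{defi}

Let $\varphi$ be a transversal unfolding. If $q>1$ we place its fixed point at $y=0$. We define
\[ m=\nu+1,\ \ P(v)=v^{\nu+1}-1\ \ \text{if } q=1;\qquad m=\nu,\ \ P(v)=v^{\nu+1}-v\ \ \text{if } q>1. \]
Put $x=s^m$ and $\Phi_s=f_{s^m}^q$. After linear changes of $x$ and $y$ we have
\begin{equation}\label{equ:prep}
\Phi_s(y)-y=s^{\nu+1}P(y/s)+(\text{terms of degree}>\nu+1\text{ in }(s,y)).
\end{equation}
We say then that $\varphi$ is {\it normalized}. Any family of the form (\ref{equ:prep}) is called {\it prepared}. A change of parameter $s\mapsto s+O(s^2)$ preserves this property.

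The {\it period} of a fixed point of $\Phi_s$ is $2\pi i$ divided by the principal logarithm of its multiplier. There is a fixed point $p(s)=s+O(s^2)$, and its period is
\[ T(s)=\frac{2\pi i}{ms^\nu}\,(1+O(s)). \]
The curve $\Gamma=\{(s^m,p(s))\}$ is smooth. The fixed points set of $\varphi^q$ is $\Gamma$ if $q=1$ and $\Gamma\cup\{y=0\}$ if $q>1$.

Objects attached to a second unfolding $\eta(x,y)=(x,g_x(y))$ carry the superscript $\eta$. The letters $c$ and $C$ denote positive constants that are independent of $s$ and may change from line to line.

\section{Fatou coordinates}
This section describes the dynamics of a prepared family around $p(s)$ and states the results of \cite{Rms} that we use.

\subsection{The time coordinate}
There is a holomorphic vector field $X(s,y)\,\partial/\partial y$, where $X$ is $\Phi_s(y)-y$ times a unit, with the following property (see \cite[section 5.1]{Rms}). In a local primitive $t$ of $dy/X$ the map $\Phi_s$ is
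\[ t\mapsto t+1+\Delta,\qquad \Delta=O(X^2). \]
The periods of $\Phi_s$ are $2\pi i$ times the residues of $dy/X$.

In the region $C|s|<|y|<r$ we have $dt=(1+O(y))\,dy/(s^{\nu+1}P(y/s))$. On sectors of bounded opening we normalize $t$ by its value at a point independent of $s$, so that the ratio of $t$ and $-1/(\nu y^\nu)$ is close to $1$. This gives {\it exterior charts} $R<|t|<c_0|T|$, in which $\arg t$ runs over an interval of length $4\pi$ and $|\Delta|\leq C|t|^{-2}$.

The discs of radius $R$ centered at the points of $T\Z$ are called {\it holes}. Let $\mathcal U$ be the half-plane $\im(t/T)>-c_0$ minus the closed holes and the slits $T(n-i[0,c_0])$, $n\in\Z$.

\begin{lem}\label{lem:chart}
Let $c_0$ and $s\neq0$ be small. Consider the branch $Y$ of $t^{-1}$ that maps the direction $\arg(t/T)=\pi/2$ near the direction $\arg y=\arg s$. It extends to a $T$-periodic holomorphic function on $\mathcal U$. For large $\im(t/T)$ it is the universal covering of a punctured neighborhood of $p(s)$. Moreover
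\begin{equation}\label{equ:delta}
|\Delta(s,Y(t))|\leq C\,{\rm dist}(t,T\Z)^{-2}\,e^{-\im(t/T)}.
\end{equation}
\end{lem}
\begin{proof}
Put $y=sv$ and $t=T\tau$. When $s\to0$ the equation $dy/dt=X$ tends to $dv/d\tau=(2\pi i/m)P(v)$. The exterior chart tends to the solution $v_0$ given by
\[ e^{2\pi i\tau}=W(v_0),\qquad W(v)=\exp\Big(-m\int_v^\infty\frac{du}{P(u)}\Big), \]
with the determination that is real for $v>1$. We claim that $W$ has a holomorphic inverse on the closed unit disc minus $\{1\}$, that sends $0$ to $1$ and tends to $\infty$ at $1$.

This is clear if $q>1$, where $W=1-v^{-\nu}$, and if $P=v^2-1$, where $W=(v-1)/(v+1)$. Otherwise $P=v^m-1$ with $m\geq3$. In the sector $|\arg v|\leq\pi/m$ the function $W$ has no critical points, vanishes only at $1$ and tends to $1$ at infinity. On the sides of the sector we have
\[ \log|W(v)|=m\cos(\pi/m)\int_{|v|}^\infty\frac{du}{1+u^m}>0. \]
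Hence $W$ maps the part of the sector where $|W|<1$ onto the unit disc, properly and with degree $1$. The claim follows.

Thus $v_0$ is $1$-periodic and holomorphic near $\{\im\tau\geq0\}\setminus\Z$. We obtain $Y$ near the holes from the exterior chart, and on compact sets of the $\tau$-plane from the continuous dependence on parameters. For large $\im\tau$ we linearize $X$ at $p(s)$, which also gives the period $T$. In these three regions $|X\circ Y|$ is at most $C\,{\rm dist}(t,T\Z)^{-1}$, $C|s|^{\nu+1}$ and $C|s|^{\nu+1}e^{-2\pi\im\tau}$ respectively. This gives (\ref{equ:delta}).
\end{proof}

A Fatou coordinate $\psi$ of $\Phi_s$ is called {\it bounded} if $\psi-t$ is bounded uniformly in $s$. We extend Fatou coordinates along orbits by the equation $\psi\circ\Phi_s=\psi+1$. The estimates for $\Delta$ show that all the extensions used below are bounded. The {\it height} of a point is $\im t$.

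\begin{lem}\label{lem:comp}
Let $\psi$ and $\tilde\psi$ be bounded Fatou coordinates on a common fundamental strip that covers the heights $|\im t|\leq c|T|$, and let $\psi$ be injective. Then $\tilde\psi\circ\psi^{-1}-\Id$ is $1$-periodic and bounded on $|\im z|\leq c|T|/2$. On every fixed horizontal strip it equals a bounded function of $s$ plus $O(e^{-c|T|})$.
\end{lem}
\begin{proof}
The function $\tilde\psi-\psi$ is invariant and bounded. The coordinate $\psi$ embeds the quotient of the strip in $\C/\Z$, and its image contains the annulus $|\im z|\leq c|T|/2$. Hence the $l$-th Fourier coefficient is $O(e^{-\pi|l|c|T|})$.
\end{proof}

\subsection{Summability}
The fixed curves of a prepared family are smooth and have distinct tangents. So the construction of \cite{Rms} has a single level, equal to $\nu$. In this case it gives the following statement. See \cite[sections 4.2 and 4.4, prop.~5.5 and 5.6]{Rms} for (a), and \cite[section 6.2]{Rms} for (b).

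\begin{teo}[Rib\'on]\label{teo:rib}
Let $\Phi_s$ be prepared. There are a finite set $\Xi$ of directions, depending only on $P$, and points $y_j$ on the axes of the petals, as close to $0$ as we wish, with the following properties. Every direction $\vartheta\notin\Xi$ bisects a sector $V$ of opening greater than $\pi/\nu$. For $s\in V$ there are Fatou coordinates $\psi_{j,V}$ of $\Phi_s$, with $\psi_{j,V}(y_j)=0$, such that:
\begin{itemize}
\item[(a)] $\psi_{j,V}$ is injective and bounded on a fundamental strip along a curve $\gamma_{j,V}$ that passes near $y_j$ and ends at fixed points. The function $\psi_{j,V}-t$ has limits at both ends. In the coordinate $t$ the curve has direction $i$ where $|y|\geq2\rho|s|$, direction $\mu\in e^{i(0,\pi)}$ where $|y|\leq\rho|s|$, and an intermediate direction elsewhere. We may take $\rho$ arbitrarily large, and $\mu=ie^{i\nu(\vartheta-\arg s)}$ when $|\vartheta-\arg s|\leq\pi/(4\nu)$.
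\item[(b)] The horn map $\xi_{j,V}=\psi_{j+1,V}\circ\psi_{j,V}^{-1}$ is defined on a half-plane independent of $s$, where it tends to $\xi_j$ as $s\to0$ and $\xi_{j,V}-\Id$ is bounded. Its Fourier coefficients are the $\nu$-sums in the direction $\vartheta$ of series $\hat a_{j,l}\in\C[[s]]$ that do not depend on $\vartheta$. The series $-\sum_j\hat a_{j,0}$ is the sum of the periods.
\end{itemize}
\end{teo}

We denote by $\hat\xi_j$ and $\hat\theta_j$ the corresponding {\it formal horn maps}, with coefficients in $\C[[s]]$. For two prepared families we consider the relation
\begin{equation}\tag{$E_j$}
\hat\xi_j^\eta(z+\hat\tau_j)=\hat\xi_j(z)+\hat\tau_{j+1},\qquad\hat\tau_j,\hat\tau_{j+1}\in\C[[s]].
\end{equation}
It holds for some $\hat\tau_j,\hat\tau_{j+1}$ if and only if $\hat\theta_j$ and $\hat\theta_j^\eta$ are linearly conjugated over $\C[[s]]$.

Suppose $\theta_j\neq\Id$ and choose $l\geq1$ with $a_{j,l}\neq0$. Then $e^{\pm2\pi il\hat\tau_j}=\hat a_{j,l}/\hat a_{j,l}^\eta$, so $\hat\tau_j$ and $\hat\tau_{j+1}$ are summable. Summation commutes with algebraic operations and with the exponential \cite{Bal}. Therefore $(E_j)$ holds exactly for the sums, in every sector $V$.

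\begin{rem}\label{rem:intr}
By lemma \ref{lem:comp}, two systems of bounded Fatou coordinates of the same map give the same horn maps up to translations and exponentially small errors. It follows that the formal horn maps of an unfolding are series in $x=s^m$, and that they transform by substitution under changes of parameter. If no $\theta_j$ is the identity, a tangent to the identity change of the coordinate $y$ alters them only by formal translations.
\end{rem}

\subsection{Analytic conjugation}
\begin{pro}\label{pro:class}
Let $\varphi$ and $\eta$ be normalized transversal unfoldings such that $f_0$ and $g_0$ have the same multiplier and the same $\nu$. Assume that no $\theta_j$ is the identity and that corresponding fixed points of $\Phi_s$ and $\Phi_s^\eta$ have equal periods. Assume that $(E_j)$ holds for all $j$, with a family $(\hat\tau_j)_{j\in\Z/2\nu\Z}$. Then $\varphi$ and $\eta$ are conjugated by a biholomorphism that preserves $x$.
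\end{pro}
\begin{proof}
The change of coordinate $p^\eta\circ p^{-1}$ makes the fixed points sets of $\varphi^q$ and $\eta^q$ equal. Since the periods agree, a further conjugation that fixes this set gives both maps a common convergent normal form \cite[prop.~5.10]{Rfor}. By remark \ref{rem:intr} the relations $(E_j)$ persist. So the horn maps agree in a sector $V$, up to bounded translations.

By \cite[prop.~7.2]{Rms}, for every $s\in V$ the two fibers are conjugated on a disc of fixed radius, by a map that fixes the fixed points. The isolated zeros theorem \cite[th.~1.1]{Rms} says that such conjugacies, given for a sequence of parameters tending to $0$, imply that $\varphi^q$ and $\eta^q$ are conjugated by a biholomorphism fixing their fixed points.

We may now suppose $\varphi^q=\eta^q$. If $q>1$, the multipliers of $f_x$ and $g_x$ at $0$ have the same $q$-th power and agree at $x=0$, so they are equal. When $0$ is hyperbolic, both maps are linear in a linearizing coordinate of $f_x^q$. Hence $\varphi=\eta$.
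\end{proof}

\section{The Stokes phenomenon in the parameter}
In this section we prove theorem \ref{teo:intro2}. We fix a prepared family and an index $j$. We suppose that $j$ is even. For odd $j$, reversing time gives the same configuration.

\subsection{Comparing two sums with a linearizing coordinate}
Let $\mathcal G$ be the curve $\{T\in-i\R^+\}$ that is tangent to the direction $\vartheta=(j+1)\pi/\nu$. Throughout this subsection $s$ tends to $0$ in $\mathcal G$.

The point $p(s)$ is attracting. The holes of $\mathcal U$ lie on the imaginary axis, the slits point to the left, and the petal $j$ is to the right of the hole $0$. By (\ref{equ:delta}), the limit $K=\lim_n(t\circ\Phi_s^n-n)$ is a bounded Fatou coordinate on $\Pi=\{\re t>2R\}$. It satisfies $K(t+T)=K(t)+T$. We take $y_j$ so close to $0$ that it lies well inside $\Pi$.

Choose $\epsilon>0$ small with respect to $c_0$ and such that $\vartheta\pm\epsilon\notin\Xi$. Then choose $\rho$ large with respect to $1/\epsilon$. Let $V_1$ and $V_2$ be the sectors bisected by $\vartheta+\epsilon$ and $\vartheta-\epsilon$. By theorem \ref{teo:rib}(a) the curves have the following positions.
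\begin{itemize}
\item The lower half of $\gamma_{j,V_1}$ and the upper half of $\gamma_{j,V_2}$ lean to the right, so they stay in $\Pi$.
\item The upper half of $\gamma_{j,V_1}$ leans to the left. It runs in $\mathcal U$ and then passes to the left of the hole $-T=i|T|$. It does so inside the exterior chart of this hole, at a distance comparable to $\epsilon|T|$.
\end{itemize}
We define
\[ U_k=K\circ\psi_{j,V_k}^{-1}\quad(k=1,2),\qquad u_n=\psi_{n,V_2}\circ\psi_{n,V_1}^{-1}\quad(n=j-1,j). \]
The orbits that cross $\gamma_{j,V_1}$ below the height $|T|-C$ reach $\Pi$. So $U_1-\Id$ is periodic and bounded on $\im z<|T|-C$. Likewise $U_2-\Id$ is periodic and bounded on $\im z>-c|T|$. We add a bounded constant to $K$ so that $U_1-\Id$ tends to $0$ as $\im z\to-\infty$. Together with lemma \ref{lem:comp} this gives:
\begin{itemize}
\item[(P1)] The four maps $U_1,U_2,u_{j-1},u_j$ differ from $\Id$ by periodic functions that are uniformly bounded on $|\im z|\leq c|T|$ and tend to $0$ on every fixed strip.
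\item[(P2)] $U_1-\Id$ contains only the modes $e^{2\pi ilz}$ with $l<0$, and $U_2-\Id$ only those with $l\geq0$.
\item[(P3)] $U_2\circ u_j=U_1$ and $\xi_{j-1,V_2}\circ u_{j-1}=u_j\circ\xi_{j-1,V_1}$.
\end{itemize}
These properties and the next lemma remain valid if we add to the Fatou coordinates the sums of summable series.

First we see that $U_1$ contains a copy of the horn map $\xi_j$.

\begin{lem}\label{lem:copy}
The Fourier coefficients of $U^\sharp(z)=U_1(z-T)+T$ have asymptotic expansions along $\mathcal G$, namely the coefficients of $(\hat\xi_j-\hat a_{j,0})^{-1}$.
\end{lem}
\begin{proof}
We work in the exterior chart $t_1=t+T$ of the hole $-T$. The petal $j$ is on the right. Going round the hole from below we reach the petal $j+1$, on the left. The arc of $\gamma_{j,V_1}$ with $|\im t_1|\leq c|T|$ lies in the latter petal.

Thus the petal $j+1$ carries two Fatou coordinates that are bounded with respect to $t_1$. One is $\psi_{j+1,V_1}$. The other is $\psi^*+T$, where $\psi^*$ is the continuation of $\psi_{j,V_1}$ along its curve. By lemma \ref{lem:comp} we have, at bounded heights in this chart,
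\[ \psi^*+T=\psi_{j+1,V_1}+k(s)+O(e^{-c|T|}) \]
with $k$ bounded. On the right of the hole we have $K(t)+T=K(t_1)$, and by lemma \ref{lem:comp} and the normalization of $K$ this equals $\psi_{j,V_1}(t_1)+O(e^{-c|T|})$. Following the orbits that pass below the hole, we obtain
\[ U^\sharp(\xi_{j,V_1}(z)+k(s))=z+O(e^{-c|T|}) \]
on a fixed horizontal line. By the maximum principle this holds in the half-plane below the line. Letting $\im z\to-\infty$ shows that $-k$ is exponentially close to the constant term of $\xi_{j,V_1}$. The lemma follows.
\end{proof}

Next we see that $U_1$ is determined by the previous horn map.

\begin{lem}\label{lem:uniq}
Suppose that $\theta_{j-1}$ is transcendental. Let $(\tilde U_1,\tilde U_2,\tilde u_{j-1},\tilde u_j)$ be another quadruple that satisfies {\rm (P1)--(P3)} with the same maps $\xi_{j-1,V_1}$ and $\xi_{j-1,V_2}$. Then the Fourier coefficients of $U_1-\tilde U_1$ are $O(e^{-M|T|})$ for every $M>0$.
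\end{lem}
\begin{proof}
Let $N(s)$ be the sum of the moduli of all the Fourier coefficients of the four differences $U_k-\tilde U_k$ and $u_n-\tilde u_n$. Suppose that $N(s)\geq e^{-M|T|}$ for some $M$, along a sequence $s\to0$.

By (P1) the $l$-th coefficients are $O(e^{-2\pi|l|c|T|})$. So the modes with $2\pi|l|c>M$ contribute $o(N(s))$ on every fixed strip. Divide the differences by $N(s)$ and pass to a subsequence. They converge on every strip to trigonometric polynomials $\alpha_1,\alpha_2,\delta_{j-1},\delta_j$, not all zero.

Subtract the two sets of equations (P3), divide by $N(s)$ and take the limit. We get
\[ \alpha_2+\delta_j=\alpha_1,\qquad\xi_{j-1}'\,\delta_{j-1}=\delta_j\circ\xi_{j-1}. \]
In the coordinate $w$ the second equation is that of definition \ref{def:tr}. Hence $\delta_{j-1}=\delta_j=0$ and $\alpha_1=\alpha_2$. By (P2) both vanish, which is a contradiction.
\end{proof}

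\subsection{Propagation}
\begin{pro}\label{pro:prop}
Consider two prepared families with the same $P$ and the same function $T$. Suppose that $\theta_{j-1}$ is transcendental and that $(E_{j-1})$ holds. Then $(E_j)$ holds with the same $\hat\tau_j$ and some $\hat\tau_{j+1}$.
\end{pro}
\begin{proof}
For $n=j-1,j$ and $k=1,2$, subtract from $\psi_{n,V_k}^\eta$ the sum of $\hat\tau_n$ in $V_k$. The two families now have exactly the same horn maps of index $j-1$ in both sectors. They also have the same curve $\mathcal G$.

By lemma \ref{lem:uniq}, the coefficients of $U_1-U_1^\eta$ remain flat after multiplication by any power of $e^{2\pi iT}$. By lemma \ref{lem:copy}, $\hat\xi_j^\eta(z+\hat\tau_j)-\hat\xi_j(z)$ does not depend on $z$.
\end{proof}

\begin{pro}\label{pro:nonconst}
Suppose that $\theta_{j-1}$ is transcendental and $\theta_j\neq\Id$. Then $\hat\theta_{j-1}$ is not linearly conjugated over $\C[[s]]$ to the constant family $\theta_{j-1}$.
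\end{pro}
\begin{proof}
Otherwise we have $\xi_{j-1,V}(z)=\xi_{j-1}(z+\tau_{j-1,V})-\tau_{j,V}$, where the functions $\tau_{n,V}$ are the sums of summable series. The maps
\[ \tilde u_n(z)=z+\tau_{n,V_1}-\tau_{n,V_2},\qquad\tilde U_1=\Id,\qquad\tilde U_2=\tilde u_j^{-1} \]
satisfy (P1)--(P3). Lemmas \ref{lem:uniq} and \ref{lem:copy} give $\theta_j=\Id$, a contradiction.
\end{proof}

\subsection{One horn map determines the unfolding}
Let $\varphi$ and $\eta$ be normalized transversal unfoldings with the same $q$ and $\nu$. There is a unique germ $\kappa(s)=s+O(s^2)$ such that $T^\eta\circ\kappa=T$. We do not assume that it comes from a change of the parameter $x$.

\begin{teo}\label{teo:one}
Suppose that $f_0$ and $g_0$ are formally conjugated and that all the horn maps of $f_0$ are transcendental. Suppose that, for some $j$, the formal horn map $\hat\theta_j^\eta$ evaluated at $\kappa(s)$ is linearly conjugated to $\hat\theta_j$. Then $\kappa(s)^m=\chi(s^m)$ for some $\chi\in{\rm Diff}(\C,0)$, and a biholomorphism of the form $(\chi(x),H(x,y))$ conjugates $\varphi$ and $\eta$.
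\end{teo}
\begin{proof}
{\bf Step 1.} We construct $\chi$. Let $\hat b_n$ be the coefficients of $\hat\theta_j$ and choose $l$ with $\hat b_l(0)\neq0$. The series $J_n=\hat b_n^l/\hat b_l^n$ are invariant under linear conjugation. If all of them were constant, $\hat\theta_j$ would be linearly conjugated to $\theta_j$. So by proposition \ref{pro:nonconst} some $J_n$ is not constant.

We have $J_n=J_n^\eta\circ\kappa$. By remark \ref{rem:intr}, both $J_n$ and $J_n^\eta$ are invariant under $\omega(s)=e^{2\pi i/m}s$. Hence $J_n^\eta$ is invariant under the tangent to the identity germ $\kappa\circ\omega\circ\kappa^{-1}\circ\omega^{-1}$. Such a germ cannot preserve a non-constant series unless it is the identity. Thus $\kappa$ commutes with $\omega$, and $\chi$ exists.

We change the parameter of $\eta$ by $\chi$. Then $T^\eta=T$, so the periods agree at all the points of $\Gamma$.

{\bf Step 2.} We apply proposition \ref{pro:prop} $2\nu$ times. We obtain series $\hat\tau_n$ that satisfy $(E_n)$ for $j\leq n\leq j+2\nu$. Comparing the constant terms gives
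\[ D:=\hat\tau_{j+2\nu}-\hat\tau_j=\sum_{n\in\Z/2\nu\Z}(\hat a_{n,0}^\eta-\hat a_{n,0}). \]
The relations $(E_j)$ and $(E_{j+2\nu})$ involve the same horn maps. So $e^{2\pi ilD}=1$ for some $l\geq1$, and $D$ is constant. By theorem \ref{teo:rib}(b), $D$ is the difference between the sums of the periods of the two families. It vanishes at $s=0$ because $f_0$ and $g_0$ are formally conjugated. Hence $D=0$.

In particular, if $q>1$ the periods at $y=0$ agree too. Proposition \ref{pro:class} completes the proof.
\end{proof}

\section{Resonant fixed points}
This section explains how the horn maps are seen by a topological conjugacy, and shows that generic germs deserve their name. For odd $j$ we denote by $\ell_j$ the curve $\{T\in\R^+\}$ that is tangent to $\arg s=(j+3/2)\pi/\nu$. For $s$ near $\ell_j$, the chart $\mathcal U$ shows the attracting petal $j+1$ to the right of each hole and the repelling petal $j$ to its left.

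\subsection{Action of topological conjugacies}
\begin{rem}\label{rem:fib}
Let a homeomorphism $\sigma$ conjugate two unfoldings. If the forward or backward orbit of a point converges to a fixed point $a$, then the image of that point lies in the fiber of $\sigma(a)$. So if $a$ is attracting, repelling or resonant in its fiber, $\sigma$ maps the germ of this fiber onto the germ of the fiber of $\sigma(a)$. In particular $\sigma$ preserves attracting, repelling and hence indifferent fixed points.
\end{rem}

\begin{lem}\label{lem:conf}
Let $\varphi$ be a transversal unfolding of a non-integrable resonant germ. Let a homeomorphism $\sigma$ conjugate $\varphi$ and an unfolding $\eta$. Then $h=\sigma_{|x=0}$ is holomorphic or anti-holomorphic.
\end{lem}
\begin{proof}
Up to complex conjugation, $h$ preserves the orientation.

{\bf Step 1.} Fix an odd $j$ and a small disc $D$ in the petal $j+1$, with $\re t>2R$ on $D$. Let $\alpha\in\C$ with $-\im\alpha$ large, and choose $s_n$ near $\ell_j$ such that $T(s_n)=n+\alpha$.

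The first $n$ iterates of a point of $D$ run in $\mathcal U$ from the hole $0$ to the hole $T$. By (\ref{equ:delta}), the part of the orbit at distance greater than $R'$ from the holes deviates from a translation by $O(1/R')$. The two remaining parts converge to orbits of $\Phi_0$. Hence $\Phi_{s_n}^n$ converges on $D$ to the Lavaurs map
\[ L_\alpha=\psi_j^{-1}\circ(\psi_{j+1}-\alpha+const). \]
Each further turn raises the orbit, relative to the holes, by approximately $-\im\alpha$. So $D$ lies in the basin of $p(s_n)$.

By remark \ref{rem:fib}, $\sigma$ maps $\{s_n^m\}\times D$ and its iterates into one fiber. There it conjugates $\Phi_{s_n}^n$ to a holomorphic map. Therefore the locally uniform limit $h\circ L_\alpha\circ h^{-1}$ is holomorphic. Considering $L_\beta^{-1}\circ L_\alpha$ for $\beta$ near $\alpha$, we see that $h$ conjugates every small translation $z\mapsto z+\tau$ of the coordinate $\psi_{j+1}$ to a holomorphic map $k_\tau$.

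{\bf Step 2.} We average, as in \cite{BM}. Let $\varrho$ be a smooth probability density supported near $0\in\C$. The map $k=\int k_\tau\varrho(\tau)\,d\tau$ is holomorphic and close to the identity, and $k\circ h(z)=\int h(z+\tau)\varrho(\tau)\,d\tau$ is smooth. So $h$ is smooth.

By Sard's theorem $dh$ is invertible somewhere. The equation $h(z+\tau)=k_\tau(h(z))$ shows that it is invertible everywhere and that the Beltrami coefficient of $h$ is constant in the coordinate $\psi_{j+1}$. By invariance under $\Phi_0$ this holds in the whole petal. Applying the argument to $\varphi^{-1}$ gives the same for the repelling petals.

{\bf Step 3.} Let $\mu_n$ be the constant in the petal $n$. We have $\mu_n=\mu_{n+1}\overline{\xi_n'}/\xi_n'$. So either all the $\mu_n$ vanish, or all the $\xi_n'$ have constant argument and the horn maps are translations. The second case is excluded by hypothesis. Thus $h$ is holomorphic off $0$, and hence at $0$.
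\end{proof}

\subsection{Return maps}
The next lemma describes the classical sector renormalization (cf.~\cite{Shi}) in our setting.

\begin{lem}\label{lem:ret}
Let $\Phi_s$ be prepared and let $j$ be odd. For small $s\in\ell_j$ there is a germ $G_s=e^{-2\pi iT}\Theta_s$, with $\Theta_s$ tangent to the identity, such that:
\begin{itemize}
\item[(a)] $\Theta_s$ tends to $\theta_j$ on a fixed disc, and its Taylor coefficients are asymptotic to those of $\hat\theta_j$.
\item[(b)] If the germ of $\Phi_s$ at $p(s)$ is integrable, then so is $G_s$.
\item[(c)] If two such germs, from two prepared families, are analytically conjugated, then so are the corresponding maps $G$.
\end{itemize}
\end{lem}
\begin{proof}
Take a sector $V$ whose bisector is close to the direction of $\ell_j$. The upper half of $\gamma_{j+1,V}$ lies in the upper half-plane of $\mathcal U$. We extend $\Psi=\psi_{j+1,V}$ by iteration. It is then defined between the holes $0$ and $T$ at all heights above $-c|T|$, and also above these holes. By (\ref{equ:delta}), $\Psi-t$ has a limit when $\im t\to\infty$ with $\re t$ bounded.

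The function $\Psi_1(t)=\Psi(t+T)-T$ is a bounded Fatou coordinate in the petal $j$. The map $M=\Psi\circ\Psi_1^{-1}$ is defined on a fixed upper half-plane. There $M-\Id$ is periodic and bounded, and it tends to $0$ as $\im z\to\infty$.

By lemma \ref{lem:comp} we have $M(z+k(s))=\xi_{j,V}(z)+O(e^{-c|T|})$ on a fixed horizontal line, with $k$ bounded. By the maximum principle this holds above the line, so $k$ is exponentially close to the constant term of $\xi_{j,V}$. We define $G_s$ as the germ induced by $z\mapsto M(z+k)-k-T$ in the coordinate $w=e^{2\pi iz}$. This proves (a).

Up to a translation of the coordinate, $G_s$ is induced by the deck transformation $t\mapsto t-T$ read in $\Psi$. An invariant vector field vanishes at $p(s)$, so it lifts to a bounded vector field for large $\im t$. The lift is invariant under $\Phi_s$ and under the deck transformation. It descends to a $G_s$-invariant vector field, holomorphic at $w=0$. This proves (b).

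A conjugacy preserves the multiplier and hence $T$. It lifts to a map with bounded displacement that commutes with $t\mapsto t-T$ and conjugates the lifted dynamics. It descends in the same way, which proves (c).
\end{proof}

\subsection{Generic germs}
\begin{lem}\label{lem:alg}
There is a non-zero weighted homogeneous polynomial $\mathcal D(b_1,\ldots,b_{10})$ with the following property. If $\mathcal D(\theta)\neq0$ and $A_\zeta(\theta)\neq0$ for all $\zeta$, then $\theta$ satisfies condition {\rm(ii)} of regularity.
\end{lem}
\begin{proof}
{\bf Step 1.} Let $\zeta$ have order $Q\geq2$, and let $n\geq3$ be a multiple of $Q$. Comparing coefficients in the conjugacy equation, we find that the coefficient of $w^n$ in the parenthesis of the normal form is
\[ b_n+2b_1h_{n-1}+nb_{n-1}h_1+\cdots,\qquad h_1=\frac{b_1}{\zeta-1},\quad h_{n-1}=\frac{b_{n-1}}{\zeta^{-1}-1}+\cdots. \]
The dots are polynomials in $b_1,\ldots,b_{n-2}$. So this coefficient is
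\begin{equation}\label{equ:beta}
b_n+\beta_n(\zeta)\,b_1b_{n-1}+\cdots,\qquad\beta_n(\zeta)=\frac{n-2}{\zeta-1}-2.
\end{equation}
The function $\beta_n$ is injective.

The equation $dI_\zeta(v)=0$ is equivalent to $F_\zeta(v):=A_\zeta\,dB_\zeta(v)-2B_\zeta\,dA_\zeta(v)=0$. Since $b_1=A_1\neq0$, we may subtract a multiple of $(nb_n)$ and suppose $v_1=0$. By (\ref{equ:beta}), for $Q\geq3$ the equations of two roots of order $Q$ with $A_\zeta\neq0$ determine $v_{2Q-1}$ and $v_{2Q}$ as linear functions of the previous $v_n$.

Let $\zeta_1,\zeta_2,\zeta_3$ be three roots of order $5$. Let $\mathcal D$ be the determinant of the nine linear forms $F_\zeta$ in $v_2,\ldots,v_{10}$, where $\zeta$ is one of these three roots or one of the six roots of order at most $4$. If $\mathcal D\neq0$ then $v_n=0$ for $n\leq10$, and by induction for all $n$.

{\bf Step 2.} We show that $\mathcal D\not\equiv0$. Put $b_1=1$ and $\omega=e^{2\pi i/3}$. By (\ref{equ:beta}) we can choose $b_2,b_3,b_4$ so that $A_\zeta\neq0$ for $Q\leq4$, $A_\omega\neq A_{\bar\omega}$, and the three numbers $A_{\zeta_k}-b_5$ are distinct. Choose $b_5$ so that $A_{\zeta_3}=0$.

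The equation $F_1=0$ gives $v_2=0$, and $F_{-1}=0$ gives $v_4=-\beta_4(-1)v_3$. So the eight equations other than $F_{\zeta_3}=0$ define a line, spanned by a vector $v$ with $v_3=1$. For $\zeta=\omega,\bar\omega$ we have $dA_\zeta(v)=1$, and the equation reads
\[ v_6+\beta_6(\zeta)v_5=2b_6/A_\zeta+(\text{terms independent of }b_6). \]
Thus $v_5$ is a non-constant affine function of $b_6$, and so is $dA_{\zeta_3}(v)$. Choose $b_6$ with $dA_{\zeta_3}(v)\neq0$, and then $b_{10}$ with $B_{\zeta_3}\neq0$. We get $F_{\zeta_3}(v)\neq0$, so $\mathcal D\neq0$.
\end{proof}

\begin{pro}\label{pro:gen}
Fix the multiplier, the number $\nu$ and a disc. Let $\mathcal B$ be the connected Banach manifold of resonant germs with these invariants that are holomorphic and bounded in the disc. The non-generic germs are contained in a countable union of nowhere dense locally analytic subsets of $\mathcal B$.
\end{pro}
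\begin{proof}
The germ itself provides a linear conjugacy between $\theta_j$ and $\theta_{j+2\nu/q}$. So a non-generic germ satisfies one of the following conditions, for some $j$, $\zeta$, $N$ or $n$:
\begin{enumerate}
\item $A_\zeta(\theta_j)=0$ or $\mathcal D(\theta_j)=0$;
\item $\theta_j$ solves the equation of definition \ref{def:tr} with exponents in $[-N,N]$;
\item $I_1(\theta_j)=I_1(\theta_n)$ with $n\not\equiv j$ modulo $2\nu/q$;
\item $\zeta\theta_j$ is integrable.
\end{enumerate}
Horn maps depend holomorphically on the germ. So (1) and (2) define analytic subsets of $\mathcal B$. Conditions (3) and (4) define analytic subsets of the complement of a set of type (1), and such a complement is connected. It suffices to see that each of these subsets is proper.

By the realization theorem \cite{Vor,MR} we can prescribe $\theta_0,\ldots,\theta_{2\nu/q-1}$ freely. After a homothety the realizing germ belongs to $\mathcal B$. This settles (3), and also (1) by lemma \ref{lem:alg}. For (2) take a polynomial $\theta$ with more than $2N$ distinct non-zero critical values, since $L_2$ must vanish at all of them. For (4) take any polynomial of degree at least $2$: the horn maps of a polynomial have critical points.
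\end{proof}

\section{Applications}\label{sec:app}
We now prove the main theorem and extend it to several parameters.

\subsection{Topological rigidity}
\begin{proof}[Proof of theorem \ref{teo:main}]
Let $\sigma$ be the conjugacy. By lemma \ref{lem:conf}, after replacing $\eta$ with its complex conjugate if necessary, $\sigma_{|x=0}$ is holomorphic. So $f_0$ and $g_0$ are analytically conjugated.

{\bf Step 1.} We show that $\eta$ is transversal. The set $\Gamma^\eta=\sigma(\Gamma)$ is a branch of the fixed points set of $\eta^q$. It has the embedded topological type of a line, so it is smooth \cite{Wall}. By remark \ref{rem:fib} every branch of the fixed points set contains hyperbolic points, so the branches have multiplicity $1$.

Thus $g_x^q(y)-y$ is a reduced equation of $\Gamma^\eta$, multiplied by an equation of the fixed curve of $\eta$ if $q>1$. The equation of $\Gamma^\eta$ has order $m\geq2$ on $x=0$. By smoothness its $x$-derivative does not vanish at the origin. This is transversality. We normalize both unfoldings.

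{\bf Step 2.} We show that $\sigma$ is conformal at resonant points. Let $j$ be as in definition \ref{def:gen} and fix a root of unity $\zeta$. Let $s_n\to0$ be the points of $\ell_j$ where $e^{-2\pi iT}=\zeta$.

The germs $G_{s_n}=\zeta\Theta_{s_n}$ tend to $\zeta\theta_j$. Horn maps depend continuously on a germ with multiplier $\zeta$ and $A_\zeta\neq0$. So $G_{s_n}$ is not integrable for large $n$. By lemma \ref{lem:ret}(b), neither is the germ of $\Phi_{s_n}$ at $p(s_n)$. Its multiplier $e^{2\pi i/T}$ is a root of unity different from $1$, and $dT/ds\neq0$. Hence the germ of $\varphi^q$ at $(s_n^m,p(s_n))$ is a transversal unfolding of a non-integrable resonant germ. By lemma \ref{lem:conf}, $\sigma$ is holomorphic or anti-holomorphic on the fiber near this point.

The local intersection numbers of the fibers with $\Gamma$ and with $\Gamma^\eta$ are positive. So the orientation character of $\sigma$ on the fiber is the product of its characters on $\C^2$ and on $\Gamma$. This applies both at these points and at the origin. Therefore $\sigma$ is holomorphic in both places, and it preserves the period of $p(s_n)$.

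{\bf Step 3.} We match the parameters. The indifferent points of $\Gamma^\eta\setminus\{0\}$ form $2\nu$ disjoint curves, on each of which $T^\eta$ is real and injective. By remark \ref{rem:fib}, $\sigma$ maps $\ell_j$ into one of them, and $T^\eta>0$ on it by Step 2. After rotating the coordinates $y$ and $s$ of $\eta$ by a $\nu$-th root of unity, this curve is $\ell_j^\eta$. Then for every $\zeta$ and all large $n$ we have
\begin{equation}\label{equ:match}
\sigma(s_n^m,p(s_n))=(\kappa(s_n)^m,p^\eta(\kappa(s_n))).
\end{equation}
Lemma \ref{lem:ret}(c) gives
\begin{equation}\label{equ:res}
I_\zeta(\Theta_{s_n})=I_\zeta(\Theta_{\kappa(s_n)}^\eta).
\end{equation}

{\bf Step 4.} We recover the formal horn map. The germ $\theta_j^\eta$ is linearly conjugated to a horn map of $f_0$ of odd index. Taking $\zeta=1$ and $n\to\infty$ in (\ref{equ:res}) gives $I_1(\theta_j)=I_1(\theta_j^\eta)$. By genericity, $\theta_j$ and $\theta_j^\eta$ are linearly conjugated.

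Let $\hat b(s)$ be the sequence of coefficients of $\hat\theta_j$, and let $\hat b^\eta(s)$ be that of $\hat\theta_j^\eta$ evaluated at $\kappa(s)$. Normalize both by linear conjugation so that the first coefficient is $1$. Then $\hat b(0)=\hat b^\eta(0)$. Two asymptotic expansions that agree along a sequence are equal. So (\ref{equ:res}) and lemma \ref{lem:ret}(a) give
\[ I_\zeta(\hat b)=I_\zeta(\hat b^\eta)\quad\text{in }\C[[s]] \]
for every root of unity $\zeta$.

Suppose that $\hat b^\eta-\hat b=s^kv+O(s^{k+1})$ with $v\neq0$. Then $v_1=0$, and all the differentials $dI_\zeta$ at $\hat b(0)$ annihilate $v$. This contradicts the regularity of $\theta_j$. Hence $\hat b^\eta=\hat b$, and theorem \ref{teo:one} completes the proof.
\end{proof}

\begin{rem}\label{rem:par}
Suppose that $\sigma$ preserves $x$ and the orientation of the fibers. Then no complex conjugation is needed. In the original parameters, (\ref{equ:match}) gives $\chi(x)=x$ along a sequence. So the analytic conjugacy preserves $x$ too.
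\end{rem}

\subsection{Several parameters}
The next result covers in particular the generic $k$-parameter unfoldings of a generic germ of codimension $k$.

\begin{cor}
Let $\varphi$ and $\eta$ be unfoldings with parameter $x\in(\C^k,0)$. Suppose that $f_0$ is a generic resonant germ and that the restriction of $\varphi$ to some line through $x=0$ is transversal. Suppose that they are conjugated by a homeomorphism that preserves $x$ and the orientation of the fibers. Then they are conjugated by a biholomorphism that preserves $x$.
\end{cor}
\begin{proof}
For $e$ in an open subset of $\C^k$, the restriction of $\varphi$ to the line $x=ue$ is transversal. By theorem \ref{teo:main} and remark \ref{rem:par}, there is a conjugacy $H^e(u,y)=\sum_nH_n^e(y)u^n$ over this line. The centralizer of the non-integrable germ $f_0$ is countable \cite{Eca}. By Baire's theorem there is a set $E$, dense in some ball, such that for $e\in E$ the germ $H_0^e=h$ is constant and $H^e$ is holomorphic and bounded by $1$ on a fixed polydisc.

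At order $n\geq1$ the conjugacy equation is
\[ H_n^e\circ f_0-(g_0'\circ h)\,H_n^e=S_n(e,\cdot), \]
where $S_n$ is built from $\varphi$, $\eta$ and the previous coefficients. The operator on the left is injective on $\C\{y\}$, because an element of its kernel divided by $h'$ is an invariant vector field.

We claim that $H_n^e$ is the restriction to $E$ of a homogeneous polynomial $H_n(e,y)$ of degree $n$ in $e$. By induction $S_n$ is such a polynomial. Its coefficients are linear combinations of finitely many of its values on $E$, so they lie in the range of the operator. This proves the claim.

On a fixed disc in $y$ we have $|H_n(e,y)|\leq C^n$ for $e$ in a ball. By Bernstein's inequality the same holds for $e$ in the unit ball, with a larger $C$. Thus $\sum_nH_n(x,y)$ converges, and it conjugates $\varphi$ and $\eta$.
\end{proof}

\end{document}
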